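# Exact incomplete synchronization of Ginzburg–Landau media induced by zero-mean noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Incomplete noise-induced synchronization is proved to occur in complex Ginzburg–Landau equations driven by common noise of zero mean, as conjectured by Hramov, Koronovskii and Popov. For a class of spatially uniform noises and almost all initial states, the two media converge exponentially to shifted copies of one pattern. The largest Lyapunov exponent is exactly zero on an interval of noise intensities. The boundary with complete synchronization is obtained in closed form in the limit of fast noise, by means of a non-quadratic Lyapunov functional. It is also shown that the exact regime is impossible for Gaussian noise that is white in time and excites all spatial modes.

PACS numbers: 05.45.Xt, 05.40.-a, 02.30.Jr

Keywords: noise-induced synchronization, complex Ginzburg–Landau equation, zero-mean noise, Lyapunov functional

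## Introduction

Two identical uncoupled systems may reach the same state when they are exposed to the same random force. This effect, noise-induced synchronization (NIS), usually comes with a negative largest Lyapunov exponent $\lambda$. In low-dimensional chaotic systems it does not require the noise to have a nonzero mean [1].

Hramov, Koronovskii and Popov [2] found numerically another regime in a pair of complex Ginzburg–Landau equations (CGLEs). There $\lambda$ stays at zero over a range of noise intensities, and the two states coincide only after a spatial shift. They named it *incomplete noise-induced synchronization* (INIS) and explained it by a linear stability analysis in which the noise is replaced by its mean. They conjectured that zero-mean noise can also produce it.

Later theory has dealt mainly with complete synchronization. Phase reduction predicts that weak common noise aligns the positions of waves, with a small negative exponent [3,4]. Kuehn and van Winden [5] proved this alignment for solutions starting at translates of a stable pulse, on long but finite time intervals. Collapse of the attractor to a single point has been proved under general criteria [6] and for Swift–Hohenberg-type equations with spatially uniform noise [7]. We know of no proof that INIS exists in the CGLE, for any noise.

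In this paper we prove the zero-mean conjecture for an open set of equation parameters that includes those of Ref. [2]. The result holds for all times and almost all initial states, however large, and no stable pattern is assumed in advance. Two ingredients are known. Fast forcing of the CGLE averages to a parametric term, an effect called "rocking" [8,9], and the parametrically forced CGLE has a finite-wavenumber linear instability [10]. The main new ingredient is a Lyapunov functional showing that this linear threshold is also the threshold of *global* stability.

The paper is organized as follows. Section I specifies the system and states the main results. Section II derives the mechanism and gives the proofs. Section III examines which properties of the noise are needed, and Sec. IV concludes.

## I. System under study and exact incomplete synchronization

We consider two solutions $u,v$ of

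$$u_t=f(u)+(1+i\alpha)u_{xx}+\zeta,\qquad f(u)=u-(1-i\beta)|u|^2u, \tag{1}$$

on a ring of length $L$, with the same noise $\zeta$. Put $A=\sqrt{1+\alpha^2}$ and $B=\sqrt{1+\beta^2}$. In Secs. I and II we assume

$$\alpha,\beta>0,\qquad \alpha\beta>1,\qquad 4A>4+B. \tag{2}$$

The second inequality is the Benjamin–Feir instability condition for the free medium. The values $\alpha=2$, $\beta=4$ of Ref. [2] satisfy (2).

States belong to $H^1$, regarded as a real space, with norm $\|\cdot\|$. We write $\|\cdot\|_r$ for the $L^r$ norm and $T_\delta u=u(\cdot+\delta)$ for the shift. The largest Lyapunov exponent is

$$\lambda=\limsup_{t\to\infty}t^{-1}\ln\|\partial u(t)/\partial u(0)\| .$$

The noise is uniform in space and has the form $\zeta=\dot z(t)$. Fix a number $Z$. We say that the noise is of *class $(p,q,\eta)$*, with $0\le q\le p$, if for all integers $j\ge0$ and all $t\in[j,j+1]$

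$$\int_j^{j+1}|z|^6dt'\le Z,\qquad \Big|\int_j^t g\,dt'\Big|\le\eta\quad\text{for } g=z,\ |z|^2z,\ |z|^2-p,\ z^2-q. \tag{3}$$

For example, let $\xi_l,\xi_l'$ be independent fair random signs, and for $l\tau\le t<(l+1)\tau$ set

$$z=\sqrt{p+q}\;\xi_l\sin\frac{2\pi t}{\tau}+i\sqrt{p-q}\;\xi_l'\sin\frac{6\pi t}{\tau}. \tag{4}$$

With a uniformly random time origin, $\zeta$ is a bounded stationary process of zero mean whose correlations vanish beyond the lag $\tau$. Each $g$ in (3) integrates to zero over every cell. Hence every realization satisfies (3) with $\eta=O(\tau)$.

The thresholds are expressed through

$$q_*(p)=\frac{2(\alpha+\beta)p-\alpha}{AB},\qquad k_c^2(p)=\frac{2(\alpha\beta-1)p+1}{A^2}. \tag{5}$$

Let $U(t)$ be the spatially uniform solution of (1) with $U(0)=z(0)$.

**Theorem 1 (complete synchronization).** *Let $p>1/2$ and $q<q_*(p)$, and let $L$ be arbitrary. If $\eta$ is small enough, then for every noise of class $(p,q,\eta)$ all solutions converge exponentially to $U(t)$, and $\lambda<0$.*

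Call $(p_0,q_0)$ a *resonant point* if

$$p_0>1/2,\qquad q_0=q_*(p_0)\le p_0,\qquad k:=k_c(p_0)\in(2\pi/L)\mathbb N .$$

Near such a point define

$$\Lambda(p,q)=1-2p-k^2+\sqrt{B^2q^2-(2\beta p-\alpha k^2)^2}. \tag{6}$$

This quantity vanishes at $(p_0,q_0)$.

**Theorem 2 (incomplete synchronization).** *Every resonant point has a neighborhood with the following property. Let $(p,q)$ range over a compact subset of it on which $\Lambda>0$, and let $\eta$ be small enough. Then for every noise of class $(p,q,\eta)$ there is an open dense set $\mathcal O\subset H^1$, of full measure for every nondegenerate Gaussian measure, such that the following holds for all $u(0),v(0)\in\mathcal O$.*

*(a) The solution $u$ develops a pattern of wavenumber $k$ and amplitude of order $\sqrt\Lambda$. Its spatial phase converges to a limit $\varphi(u)$, and $\varphi(T_\delta u)=\varphi(u)+k\delta$ modulo $2\pi$.*

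*(b) With $\delta_0=[\varphi(u)-\varphi(v)]/k$ and a constant $C$ depending on the two solutions,*

$$\|u(t)-T_{\delta_0}v(t)\|\le Ce^{-\Lambda t/4}. \tag{7}$$

*(c) If $\varphi(u)\ne\varphi(v)$, then $\liminf_{t\to\infty}\|u(t)-v(t)\|_2>0$.*

*(d) The largest Lyapunov exponent is exactly zero.*

If the initial states are independent, statistically homogeneous, nondegenerate Gaussian fields, the two phases are independent and uniformly distributed by (a). Then (b), (c) and (d) hold together with probability one.

For $\alpha=2$, $\beta=4$, every wavenumber of the ring with $1.6<k^2<2.21$ gives a resonant point, so one exists for every $L\ge29$. For the length $L=40\pi$ used in Ref. [2] one may take

$$k=\frac75,\qquad p_0=\frac{22}{35},\qquad q_0=\frac{194}{35\sqrt{85}}\approx0.601 .$$

Now multiply the noise (4), taken at a resonant point, by an intensity $D$. Then $(p,q)=D^2(p_0,q_0)$ and

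$$q-q_*(p)=\alpha(1-D^2)/(AB).$$

Theorem 1 applies for each $D>1$. Since $k^2-k_c^2=O(1-D)$, Eq. (11) below shows that $\Lambda>0$ just below $D=1$, so Theorem 2 applies on some interval $D_1<D<1$. For small $\tau$, any given closed subinterval of it is therefore a plateau with $\lambda=0$. The transition from INIS to NIS approaches $D=1$ as $\tau\to0$.

## II. Mechanisms resulting in incomplete synchronization under zero-mean noise

*The modified system.* The variable $w=u-z$ satisfies

$$w_t=(1+i\alpha)w_{xx}+f(z+w), \tag{8}$$

where

$$f(z+w)=z+w-(1-i\beta)\big(|w|^2w+2z|w|^2+\bar zw^2+2|z|^2w+z^2\bar w+|z|^2z\big).$$

Replace the functions of $z$ by the averages prescribed in (3). After a constant rotation of the complex plane, the result is the modified equation

$$w_t=(1+i\alpha)w_{xx}+G(w),\qquad G=-(a-i\nu)w-i\gamma\bar w-(1-i\beta)|w|^2w, \tag{9}$$

with $a=2p-1$, $\nu=2\beta p$ and $\gamma=Bq$. This is the rocking reduction [8,9], and Lemma 2 below justifies it. We use the rotated frame from now on.

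Let $\mathcal L$ be the linearization of (9) at zero. On the coefficient $c\in\mathbb C\simeq\mathbb R^2$ of $\cos kx$ or $\sin kx$ it acts as

$$M_kc=-(m_k-in_k)c-i\gamma\bar c,\qquad m_k=a+k^2,\quad n_k=\nu-\alpha k^2 . \tag{10}$$

The eigenvalues are $-m_k\pm\sqrt{\gamma^2-n_k^2}$, which gives (6). The trace is negative for $p>1/2$, and

$$\det M_k=\gamma_*^2-\gamma^2+A^2(k^2-k_c^2)^2,\qquad \gamma_*=\frac{\nu+\alpha a}{A}=Bq_* . \tag{11}$$

Thus all modes decay for $q<q_*$. At a resonant point the only neutral modes are the multiples and shifts of

$$E=c_*\cos kx,\qquad c_*=e^{-i\omega/2},\quad e^{i\omega}=(1+i\alpha)/A .$$

Indeed, there $m_k=\gamma\sin\omega$ and $n_k=\gamma\cos\omega$, so $M_kc_*=0$. The left null functional, normalized on $c_*$, is $c\mapsto\mathrm{Re}(ie^{-i\omega/2}c)/\sin\omega$. Its value on $(1-i\beta)c_*$ is $1+\beta/\alpha$. The spectral projection $P$ onto the neutral modes therefore satisfies

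$$P\big[(1-i\beta)|E|^2E\big]=\Gamma E,\qquad \Gamma=\tfrac34(1+\beta/\alpha)>0. \tag{12}$$

*Global stability up to the threshold.* Linear theory does not exclude chaos at finite amplitude. The usual $L^2$ estimate excludes it only for $\gamma\le a$, far below $\gamma_*$. The next lemma covers the whole range.

**Lemma 1.** *Let $p>1/2$, $0\le q\le p$ and $\theta:=q/q_*(p)\le1$. Put $\mu=\theta/A$ and*

$$V=\int_0^L\Phi(w)\,dx,\qquad \Phi(w)=|w|^2-\frac{\mu\,\mathrm{Re}\,w^2}{1+|w|^2/(2p)} . \tag{13}$$

*Then along every solution of (9)*

$$\dot V\le-2a(1-\theta)\|w\|_2^2-2c_0\|w\|_4^4,\qquad c_0=1-\frac{4+B}{4A}>0. \tag{14}$$

*Proof.* Write $w^2=\rho e^{i\chi}$, $X=(1+\rho/2p)^{-1}$ and $Y=1-X=\rho X/2p$. We have $\rho X'=-XY$ and $\rho^2X''=2XY^2$. Differentiation with respect to $w$ and $\bar w$ gives

$$
\begin{aligned}
w\Phi_w&=\rho\,(1-\mu X^2\cos\chi-i\mu X\sin\chi),\\
\Phi_{w\bar w}&=1+\mu XY(3X+Y)\cos\chi,\\
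\Phi_{ww}&=-\mu\,(X^3+XY^2e^{-2i\chi}).
\end{aligned}
$$

In $\dot V=2\,\mathrm{Re}\int\Phi_ww_t\,dx$, integration by parts bounds the diffusion term by

$$-2\int(\Phi_{w\bar w}-A|\Phi_{ww}|)\,|w_x|^2dx .$$

This is nonpositive. Indeed, since $\mu\le\mu A\le1$ and $1=(X+Y)^3$,

$$\Phi_{w\bar w}-A|\Phi_{ww}|\ge1-X^3-3X^2Y-2XY^2=XY^2+Y^3\ge0 .$$

For the local term, the identity $\nu+\beta\rho=\nu/X$ gives

$$G/w=-(a+\rho)-\gamma\sin\chi+i(\nu/X-\gamma\cos\chi).$$

Multiplying by $w\Phi_w$ and using $\gamma-\mu\nu=\mu\alpha a$, we obtain

$$
\begin{aligned}
-\frac{\mathrm{Re}(\Phi_wG)}{\rho}={}&a\,[1-\mu(\cos\chi-\alpha\sin\chi)]+\rho\\
&-\mu\,[X^2(a+\rho)-a]\cos\chi+\tfrac12\mu\gamma XY\sin2\chi .
\end{aligned}
$$

The first term is at least $a(1-\theta)$. In the third term, $X^2(a+\rho)-a=Y(X-a)$ and $|X-a|\le1+a=2p$, so its modulus is at most $\rho/A$. The modulus of the last term is at most $\mu Bq\rho/(4p)\le B\rho/(4A)$. The right side is therefore at least $a(1-\theta)+c_0\rho$. ∎

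Since $(1-1/A)|w|^2\le\Phi\le2|w|^2$, inequality (14) gives $\dot V\le-c_0V^2/(2L)$. Hence

$$\|w(t)\|_2^2\le C/t \tag{15}$$

for all initial states, even at the threshold $q=q_*$.

*Return to the noisy system.* Let $S_j$ be the evolution map of (8) from time $j$ to $j+1$, and let $S$ be the time-one map of (9). We use standard facts on semilinear parabolic equations [11]. Constants are uniform in $j$, in the noise, and in bounded $(p,q)$.

**Lemma 2.** *(i) Solutions of (8) and (9) are global and satisfy $\|w(t)\|\le R$ for $t\ge1$, with $R$ independent of the initial state.*

*(ii) On each ball of $H^1$, the maps $S_j$ and $S$ have bounded derivatives of every order and are Lipschitz from $H^1$ to $H^2$.*

*(iii) On each ball, $\sup_j\|S_j-S\|_{C^1}\to0$ as $\eta\to0$.*

*Proof.* (i) Since $z$ does not depend on $x$,

$$
\begin{aligned}
\tfrac{d}{dt}\|w\|_2^2+2\|w_x\|_2^2+\|w\|_4^4&\le C(1+|z|^4),\\
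\tfrac{d}{dt}\|w_x\|_2^2&\le C(1+|z|^2+\|w\|^2)\,\|w_x\|_2^2 .
\end{aligned}
$$

The first inequality bounds $\|w(t)\|_2$ and $\int_t^{t+1/2}\|w\|^2$ for $t\ge1/2$, independently of $w(0)$. The uniform Gronwall lemma applied to the second gives (i). The same inequalities keep bounded sets bounded for $t\le1$. Equation (9) is treated in the same way.

(ii) The nonlinearity is a polynomial on the algebra $H^1$, so Gronwall's inequality bounds the derivatives. The linear semigroup maps $H^1$ to $H^2$ with norm $O(t^{-1/2})$. This kernel is in $L^{3/2}(0,1)$, while the Lipschitz constant $C(1+|z|^2)$ of the nonlinearity is in $L^3$ by (3). Duhamel's formula then gives the $H^2$ estimate.

(iii) Let $w_m$ solve (9) with the same state at time $j$. By Duhamel's formula and Gronwall's inequality, it suffices to bound integrals of the form

$$\int_j^tg(t')\psi(t')\,dt',\qquad \psi(t')=e^{(t-t')(1+i\alpha)\partial_x^2}\,\Pi(w_m(t')).$$

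Here $g$ is one of the functions in (3) or $\bar z$, and $\Pi$ is a polynomial in $w,\bar w$.

The function $\psi$ is bounded, so end intervals of length $h$ contribute $O(h^{1/2})$. On the remaining interval, parabolic smoothing makes $\psi$ uniformly continuous, with a modulus common to the whole ball. It is thus within $h$ of a step function with $N(h)$ steps, and this part contributes $O(h)+O(N(h)\eta)$. Letting $\eta\to0$ and then $h\to0$ gives uniform convergence. The first derivatives converge too, because the second derivatives are bounded. ∎

Put $h_j=U(j)-z(j)$, so that $h_0=0$ and $h_{j+1}=S_j(h_j)$. In both theorems $M_0$ is stable, so $S$ contracts small constants in a suitable norm. Hence $\sup_j|h_j|\to0$ as $\eta\to0$. The deviation $w_j=u(j)-U(j)$ evolves by

$$w_{j+1}=F_j(w_j),\qquad F_j(w)=S_j(h_j+w)-h_{j+1}.$$

The maps $F_j$ commute with shifts and with the reflection $x\to-x$. On bounded sets they satisfy

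$$F_j(0)=0,\qquad \|DF_j-DS\|\le\eta',\qquad \|F_j(w)\|_{H^2}\le C\|w\|, \tag{16}$$

where $\eta'\to0$ as $\eta\to0$.

Under the hypotheses of Lemma 1, interpolation between (15) and the $H^2$ bound gives $\sup_w\|S^Nw\|\to0$ as $N\to\infty$. For fixed $N$, any $N$ consecutive maps $S_j$ compose to a map close to $S^N$ on the ball of radius $R$. This remains true after a small change of $(p,q)$. Every solution lies in that ball at *every* time $t\ge1$. So for each $r_0>0$ there is $J$ such that

$$\|w_j\|\le r_0\quad\text{for all solutions and all } j\ge J, \tag{17}$$

provided $\eta$ is small and $(p,q)$ is close enough to a given point covered by Lemma 1.

*Proof of Theorem 1.* By (11) and the bound $\|e^{tM_k}\|\le e^{(\gamma-m_k)t}$ for large $k$, the semigroup $e^{t\mathcal L}$ decays exponentially. Thus $e^{\mathcal L}$ is a strict contraction in an equivalent norm. By (16), so are all the $F_j$ on a small ball. By (17), every solution enters this ball. ∎

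*Proof of Theorem 2.* Near a resonant point, let $P$ be the projection onto the eigenspace of $\Lambda$, and put $Q=I-P$. Let $E=c_*\cos kx$, with $|c_*|=1$, be the eigenfunction. For a fixed $\kappa>0$ below the spectral gap we use the equivalent norm

$$\|w\|=|Pw|+\sup_{t\ge0}e^{\kappa t}\|e^{t\mathcal L}Qw\|_{H^1},\qquad |rT_\delta E|=|r| .$$

It is invariant under shifts and reflection, and $\|e^{\mathcal L}Qw\|\le e^{-\kappa}\|Qw\|$.

The small parameters are chosen in the following order. First we choose $r_0$. Next we choose the neighborhood of $(p_0,q_0)$ so that $\Lambda\le r_0^2$ and (17) holds for small $\eta$. Finally we choose $\eta$ so that $\eta'\le r_0\Lambda$. The symbol $o(1)$ denotes terms that vanish as $r_0$ and the neighborhood shrink. On the ball (17), the map $F_j-e^{\mathcal L}$ has Lipschitz constant at most $\ell=Cr_0^2$.

*Step 1: almost all solutions leave the uniform state.* Let $\mathcal C=\{d:\|Qd\|<|Pd|\}$. Let $d$ be the difference of two orbits in the ball, and $d'$ their difference one step later. If $d\in\mathcal C$, then

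$$|Pd'|\ge(1-2\ell)|Pd|,\qquad \frac{\|Qd'\|}{|Pd'|}\le\frac{e^{-\kappa}\|Qd\|/|Pd|+2\ell}{1-2\ell}. \tag{18}$$

So the difference stays in $\mathcal C$, and eventually $\|Qd\|<C\ell|Pd|$. If $d\notin\mathcal C$, then $\|Qd'\|\le(e^{-\kappa}+2\ell)\|Qd\|$. These estimates apply to $w_j$ itself, since zero is an orbit.

Define $\mathcal O$ as the open set of initial states for which $w_j\in\mathcal C$ at some $j\ge J$. Outside $\mathcal O$ we have $\|w_j\|\le C(e^{-\kappa}+2\ell)^j$, and $e^{-\kappa}+2\ell<1-2\ell$. By (18), the difference at time $J$ of two solutions starting outside $\mathcal O$ cannot lie in $\mathcal C$.

The derivative of the map $\Theta:u(0)\mapsto w_J$ has dense range. This follows from backward uniqueness [12] for the adjoint equation $\psi_t=(1-i\alpha)\psi_{xx}+Df(u)^{T}\psi$, written in reversed time. Explicitly, the quotient $\mathcal Q=\|\psi_x\|_2^2/\|\psi\|_2^2$ obeys

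$$\dot{\mathcal Q}=\frac{-2\|\psi_{xx}+\mathcal Q\psi\|_2^2-2\,\mathrm{Re}\langle Df^T\psi,\psi_{xx}+\mathcal Q\psi\rangle}{\|\psi\|_2^2}\le\tfrac12\|Df\|_\infty^2 .$$

Also $\frac{d}{dt}\ln\|\psi\|_2\ge-\mathcal Q-\|Df\|_\infty$. Hence a nonzero $\psi$ cannot vanish in finite time.

Fix a nondegenerate Gaussian measure. Its Cameron–Martin space is dense. Around any initial state there are therefore a ball and a Cameron–Martin vector $b$ with $\|D\Theta\,b-E\|<1/2$ throughout the ball. Two distinct points of the ball on a line parallel to $b$ have images whose difference lies in $\mathcal C$. So each such line contains at most one point of the ball outside $\mathcal O$. This proves that $\mathcal O$ is dense. The conditional measures on these lines have no atoms and countably many balls cover $H^1$, so $\mathcal O$ has full measure.

*Step 2: the amplitude saturates.* For an orbit starting in $\mathcal O$ and large $j$, write

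$$w_j=r_jT_{\delta_j}(E+y_j),\qquad r_j>0,\quad Py_j=0,\quad \|y_j\|<C\ell,$$

and put $s=\ln r$. Since $S$ is smooth and odd, (16) gives

$$H:=r^{-1}F_j\big(r(E+y)\big)=e^{\Lambda}E+e^{\mathcal L}y+r^2S^{(3)}(E+y)+O(r^4+\eta'),$$

where $S^{(3)}$ is the cubic Taylor term of $S$. The first derivatives of the remainder in $s$ and $y$ obey the same bound. By (12), $PS^{(3)}(E+y)=-\Gamma E+o(1)$.

Define the small shift $\Delta$ by $PH=|PH|\,T_\Delta E$. One step of the dynamics is then

$$s'=s+\ln|PH|,\qquad y'=T_{-\Delta}QH/|PH|,\qquad \delta'=\delta+\Delta . \tag{19}$$

The quantities $s'$, $y'$ and $\Delta$ do not depend on $\delta$. The first equation reads

$$s'-s=\Lambda(1+o(1))-\Gamma r^2(1+o(1)).$$

The increments of $s$ are small. They exceed $\Lambda/8$ when $\Gamma r^2\le3\Lambda/4$, and are below $-\Lambda/8$ when $\Gamma r^2\ge3\Lambda/2$. So every such orbit enters, and then stays in, the interior of

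$$\mathcal R=\{\Lambda/2\le\Gamma r^2\le2\Lambda,\ \ \|y\|\le C\ell\}.$$

*Step 3: amplitudes and shapes synchronize.* The set $\mathcal R$ is convex in $(s,y)$. On it,

$$\partial s'/\partial s=1-2\Gamma r^2(1+o(1))+O(\eta')\in[0,\,1-\Lambda/2].$$

The derivatives of $PH$, $\Delta$ and $QH-e^{\mathcal L}y$ are $O(\Lambda)$. By (16), $H$ is bounded in $H^2$, so $T_{-\Delta}QH$ is Lipschitz in $\Delta$. The differences $\hat s,\hat y$ of two orbits driven by the same noise therefore satisfy

$$|\hat s'|\le(1-\Lambda/2)|\hat s|+C_1\Lambda\|\hat y\|,\qquad \|\hat y'\|\le e^{-\kappa/2}\|\hat y\|+C_1\Lambda|\hat s|,$$

with $C_1$ independent of $\Lambda$. For small $\Lambda$ this gives

$$|\hat s'|+\frac{\|\hat y'\|}{4C_1}\le\Big(1-\frac\Lambda4\Big)\Big(|\hat s|+\frac{\|\hat y\|}{4C_1}\Big). \tag{20}$$

*Step 4: positions freeze.* Apply (20) to an orbit and its mirror image. Their increments are $\Delta_j$ and $-\Delta_j$, and $\Delta$ is Lipschitz in $(s,y)$. Hence $|\Delta_j|\le Ce^{-\Lambda j/4}$, and $\delta_j$ converges at this rate to a limit $\delta_\infty$. Setting $\varphi=k\delta_\infty$ proves (a).

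For two orbits, (20) and the $H^2$ bound now give (7) at integer times. If the limiting phases differ, then $|P(u(j)-v(j))|$ stays bounded away from zero, because $r_j^2\ge\Lambda/2\Gamma$. Gronwall's inequality on unit intervals, in $H^1$ and $L^2$ respectively, extends both statements to continuous time. This proves (b) and (c).

*Step 5: the exponent.* Take $j_0$ with $w_{j_0}$ in the interior of $\mathcal R$. Since $w_{j_0}\in H^2$, a small perturbation of it changes $(s,y,\delta)$ by at most a constant times its norm. By (20), the changes in $s$ and $y$ then decay, and the changes in $\Delta_j$ are summable. The linearized evolution from time $j_0$ is thus uniformly bounded, so $\lambda\le0$.

By shift symmetry, this evolution maps $\partial_xw_{j_0}$ to $\partial_xw_j$, whose norm is at least $k\sqrt{\Lambda/2\Gamma}$. Uniform boundedness implies that vectors close to $\partial_xw_{j_0}$ do not decay either. By the dense range property, one of them is the image of a perturbation at time zero. Hence $\lambda=0$. ∎

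## III. Incomplete synchronization and the characteristics of the noise

*No noise.* The regime of Theorem 2 is indeed induced by the noise: for $\zeta=0$ there is no open dense set of initial states that all synchronize up to shifts.

Suppose there were. Then, for an open dense set of data, $u$ would synchronize up to a shift both with the solution $iu$ and with its own mirror image. Let $u_k$ be the Fourier coefficients of $u$. The product $u_ku_{-k}$ is shift invariant and changes sign under $u\to iu$, so it tends to zero. Reflection similarly gives $|u_k|-|u_{-k}|\to0$. Hence all $u_k\to0$, and the $H^2$ bound gives $u\to0$ in $H^1$.

Now repeat Step 1 at $u=0$, with $P$ the projection onto constants, which are the most unstable modes. Differences in the cone grow as long as both orbits stay in a small ball. So for each $J$, the data whose orbits stay in that ball after time $J$ form a nowhere dense set. Countably many such sets cannot cover an open set, by Baire's theorem.

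*General fast noise.* Let $z(t)=z_0(t/\tau)$, where $z_0$ is stationary and ergodic with

$$\langle|z_0|^6\rangle<Z,\qquad \langle z_0\rangle=\langle|z_0|^2z_0\rangle=0,\qquad \langle|z_0|^2\rangle=p,\qquad\langle z_0^2\rangle=q,$$

and $(p,q)$ is as in Theorem 2. An Ornstein–Uhlenbeck process is allowed, and $\zeta$ is then high-pass filtered Gaussian white noise. By the ergodic theorem, the probability $\pi_\tau(\eta)$ that (3) fails on a given unit interval tends to zero as $\tau\to0$.

Take nondegenerate Gaussian initial states independent of the noise. By Step 1 with $F_j=S$, their orbits under (9) enter $\mathcal C$ almost surely. By Lemma 2, for small $\eta$ the true orbits do so too, with entry times and amplitudes controlled outside an event of any prescribed probability $\epsilon_0$. The estimates up to time $N$ use (3) only up to that time. So there are $\eta$ and $C$ such that (7) holds on $[0,N]$, for some shift, with probability at least $1-\epsilon_0-N\pi_\tau(\eta)$. For these noises we claim only this finite-time statement.

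*Spatially distributed noise.* In Ref. [2] the noise is written as a field $\zeta(x,t)$. The standard continuum model of such a field is

$$\zeta\,dt=\zeta_0\,dt+\sum_k\sigma_ke^{ikx}\,dW_k . \tag{21}$$

Here $\zeta_0$ is an arbitrary constant mean and the $W_k$ are independent complex Wiener processes. The real amplitudes $\sigma_k$ are bounded, and nonzero for $k\neq0$. Space-time white noise is included. Put

$$\varepsilon(t)=\min_\delta\|u(t)-T_\delta v(t)\|_2 .$$

**Theorem 3.** *Consider (1) with the noise (21), for any $\alpha,\beta,L$ and any initial states. Let $\Omega_0$ be the event that $\varepsilon(t)\to0$. Then*

$$\Big\langle \mathbf 1_{\Omega_0}\int_t^{t+1}\|u-v\|_2^2\,dt'\Big\rangle\to0\qquad(t\to\infty).$$

*In particular, the probability that $\varepsilon(t)\to0$ while $\liminf\|u-v\|_2>0$ is zero.*

*Proof.* Let $\Xi$ solve $\Xi_t=(1+i\alpha)\Xi_{xx}-\Xi+\zeta$ with $\Xi(0)=0$. It is a Gaussian field with bounded mean and variance. For $w=u-\Xi$, Young's inequality gives

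$$\tfrac{d}{dt}\|w\|_2^2+2\|w_x\|_2^2+\|w\|_4^4\le C(1+\|\Xi\|_4^4),$$

and likewise for $v-\Xi$. Hence all moments of

$$\|u(t)\|_2+\|v(t)\|_2,\qquad \int_t^{t+1}\big(\|u\|_4^4+\|v\|_4^4+\|(u-v)_x\|_2^2\big)dt' \tag{22}$$

are bounded uniformly in $t$.

For $k\ne0$, Itô's formula gives

$$d|u_k|^2=\Psi_k(u)\,dt+2\sigma_k\mathrm{Re}(\bar u_k\,dW_k),$$

$$\Psi_k(u)=-2k^2|u_k|^2+2\,\mathrm{Re}\big(\bar u_kf(u)_k\big)+2\sigma_k^2 .$$

Both $|u_k|^2$ and $\Psi_k$ are shift invariant. Their values at $u$ and at $v$ therefore differ by at most $C_k\,\varepsilon\,(1+\|u\|_4+\|v\|_4)^3$. Subtract the equations for $u$ and $v$ and integrate. It follows that

$$I_t=2\sigma_k\int_t^{t+1}\mathrm{Re}\big[(\bar u_k-\bar v_k)\,dW_k\big]$$

tends to zero in probability on $\Omega_0$. Its moments are bounded by (22), so $\langle\mathbf 1_{\Omega_0}I_t^2\rangle\to0$.

By Lévy's zero–one law there are events $\Omega_t$, determined by the noise up to time $t$, whose symmetric difference with $\Omega_0$ has probability tending to zero. The Itô isometry gives

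$$\langle\mathbf 1_{\Omega_t}I_t^2\rangle=4\sigma_k^2\Big\langle\mathbf 1_{\Omega_t}\int_t^{t+1}|u_k-v_k|^2dt'\Big\rangle .$$

By the moment bounds, replacing $\Omega_t$ with $\Omega_0$ changes each side by a vanishing amount. This proves the claim for each mode $k\neq0$. For $k=0$ it follows from $|u_0-v_0|\le C\varepsilon$. Finally, by (22) the modes $|k|>K$ contribute $O(K^{-2})$ uniformly in $t$. The last statement of the theorem follows from Fatou's lemma. ∎

Thus, for the noise (21), synchronization up to a shift forces complete synchronization, even if the shift may depend on time. No weak-noise assumption is involved. If the simulations of Ref. [2] are modeled by (21), the regime seen there can only be approximate or transient. This agrees with the slow alignment of patterns found for weak noise in Refs. [3–5].

## IV. Conclusion

We have proved that zero-mean common noise can induce incomplete synchronization of Ginzburg–Landau media, including the medium with $\alpha=2$, $\beta=4$, $L=40\pi$ studied in Ref. [2]. Almost all pairs of states converge exponentially to shifted copies of each other, and the largest Lyapunov exponent is exactly zero on an interval of intensities. The effect is governed by the second moments of the integrated noise. In the fast-noise limit, complete synchronization of all states sets in at the explicit boundary $q=q_*(p)$. Spatially white noise cannot sustain the exact regime, whatever its mean and intensity.

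The proof gives the part of the plateau near the onset of complete synchronization. Its full width, the infinite-time behavior under uniform Gaussian noise, and the traveling-wave version suggested in Ref. [2] remain open.

## References

[1] C.-H. Lai and C. Zhou, Europhys. Lett. **43**, 376 (1998); R. Toral, C. R. Mirasso, E. Hernández-García, and O. Piro, Chaos **11**, 665 (2001).

[2] A. E. Hramov, A. A. Koronovskii, and P. V. Popov, Phys. Rev. E **77**, 036215 (2008); arXiv:0806.4436.

[3] J. Teramae and D. Tanaka, Phys. Rev. Lett. **93**, 204103 (2004); Prog. Theor. Phys. Suppl. **161**, 360 (2006).

[4] Z. P. Kilpatrick, Phys. Rev. E **91**, 040701(R) (2015).

[5] C. Kuehn and J. van Winden, *Synchronization by noise for traveling pulses*, arXiv:2501.13565.

[6] F. Flandoli, B. Gess, and M. Scheutzow, *Synchronization by noise*, arXiv:1411.1340.

[7] L. A. Bianchi, D. Blömker, and M. Yang, *Additive noise destroys the random attractor close to bifurcation*, arXiv:1603.05500.

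[8] G. J. de Valcárcel and K. Staliunas, Phys. Rev. E **67**, 026604 (2003).

[9] K. Staliunas, G. J. de Valcárcel, J. M. Buldú, and J. García-Ojalvo, Phys. Rev. Lett. **102**, 010601 (2009).

[10] P. Coullet, T. Frisch, and G. Sonnino, Phys. Rev. E **49**, 2087 (1994); I. S. Aranson and L. Kramer, Rev. Mod. Phys. **74**, 99 (2002).

[11] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981); R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed. (Springer, 1997).

[12] J.-M. Ghidaglia, Nonlinear Anal. **10**, 777 (1986).
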